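\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Global Uniqueness and Sharp Stability of Ground States for Two-Dimensional Attractive Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trapped planar Bose-Einstein condensate with attraction of strength $a$ has ground states exactly when $a$ is below a critical value $a^*$. Guo, Lin and Wei proved their uniqueness for $a$ near $a^*$. We treat the whole interval $0<a<a^*$, for a class of traps that need not be radial, separable or convex. The Gross-Pitaevskii equation has exactly one normalized positive solution if $a<a^*$, and none if $a\ge a^*$. For the uniformly convex traps of this class, every excitation frequency is at least the trap frequency. If the trap is also radial, the excess energy of an arbitrary state controls its Wasserstein distance to the ground state. Both estimates have optimal constants, independent of $a$. The main tool is an identity which writes the second variation of the non-convex energy as a sum of non-negative terms. We also obtain uniqueness for all $a<a^*$ in an open set of homogeneous traps without symmetry.
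\end{abstract}

\noindent{\it Keywords:} Bose-Einstein condensation; global uniqueness; excitation gap; stress tensor; optimal transport.

\section{Introduction}

A trapped Bose-Einstein condensate (BEC) with attractive interactions exists only up to a critical number of particles, and collapses beyond it \cite{D}. Two basic questions concern what happens before the collapse. One is whether the condensate follows a single branch of states as the attraction grows, or jumps between competing states. The other is whether it loses rigidity as the threshold approaches.

In two dimensions the model is the Gross-Pitaevskii (GP) energy
\begin{equation}\label{E}
E_a(u):=\inte\big(|\nabla u|^2+V(x)|u|^2\big)dx-\frac a2\inte|u|^4dx,\qquad a>0,
\end{equation}
on the space $\h:=\{u\in H^1(\R^2):\inte V|u|^2<\infty\}$, where $V\ge0$ and $V(x)\to\infty$ as $|x|\to\infty$. \emph{Ground states} are the positive minimizers of
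\begin{equation}\label{e}
e(a):=\inf\{E_a(u):\ u\in\h,\ \|u\|_2=1\}.
\end{equation}
They exist if and only if $a<a^*:=\|w\|_2^2$, see \cite{GS}. Here $w$ is the unique positive radial solution in $H^1(\R^2)$ of $\Delta w-w+w^3=0$ \cite{K}. It satisfies $\inte|\nabla w|^2=\inte w^2=\frac12\inte w^4$. The threshold comes from the inequality \cite{W}
\begin{equation}\label{GN}
\frac{a^*}2\inte|u|^4\le\inte|\nabla u|^2\inte|u|^2,
\end{equation}
whose non-negative optimizers are the functions $cw(\lam x-y)$. Every ground state solves, for some $\mu\in\R$,
\begin{equation}\label{EL}
-\Delta u+Vu=\mu u+au^3\ \ \text{in }\R^2,\qquad 0<u\in\h .
\end{equation}

Since $E_a$ is not convex in the density $|u|^2$, uniqueness has mostly been proved by perturbation. It holds for small $a$, and for almost every $a$ if $V$ is radial and non-decreasing \cite{GWZZ}. Guo, Lin and Wei \cite{GLW} proved it for $a$ near $a^*$ when $V=h$ is homogeneous and
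\begin{equation}\label{H}
H(y):=\inte h(x+y)w^2(x)dx
\end{equation}
has a unique and non-degenerate critical point. This was extended to other concentrating solutions in \cite{LPWY}. For radial problems, ODE methods give uniqueness at fixed $\mu$ \cite{BO,SW}, and uniqueness at fixed mass was studied in \cite{NTV} for a ball and in \cite{HS}. These methods do not reach intermediate values of $a$ in a non-radial trap, where there is neither a small parameter nor an ODE.

The purpose of this paper is to answer both questions, on the whole interval $0<a<a^*$, for the following traps. We write $Q:=\{x_1>0,\ x_2>0\}$, $V_i=\partial_iV$ and $V_{ij}=\partial_i\partial_jV$.

\begin{defn}\label{def}
Let $0\le V\in C^{1,1}_{loc}(\R^2)$ be even in each variable, with $V(x)\to\infty$ as $|x|\to\infty$ and $D^2V$ of at most polynomial growth. We call $V$ \emph{admissible} if one of the following holds.
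\begin{enumerate}
\item[(A)] Almost everywhere in $Q$, we have $V_1\ge0$, $V_2\ge0$, $V_{12}\le0$ and
\[
\M_V:=D^2V+3\diag\big(V_1/x_1,\ V_2/x_2\big)\ge0 .
\]
\item[(B)] $V$ is radial and convex.
\end{enumerate}
\end{defn}

The condition $\M_V\ge0$ follows from the others in (A) if $V$ is convex. It also follows if $2V+x\cdot\nabla V$ is non-decreasing in each variable in $Q$, and in particular if $V$ is homogeneous. Indeed,
\begin{equation}\label{Mx}
\M_V\,x=\nabla(2V+x\cdot\nabla V),
\end{equation}
and a symmetric $2\times2$ matrix with non-positive off-diagonal entry is non-negative as soon as it maps a vector of $Q$ into $\overline Q$.

\begin{ex}
The potentials satisfying (A) form a convex cone. For every $\Lambda>0$ it contains the harmonic trap $x_1^2+\Lambda x_2^2$, and also
\[
\big(|x_1|^q+\Lambda|x_2|^q\big)^{p/q},\qquad (1+x_1^2+\Lambda x_2^2)^s,\qquad \log(1+x_1^2+\Lambda x_2^2),
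\]
where $2\le p\le q$ and $0<s\le1$.
\end{ex}

Let $\lam_1$ be the first eigenvalue of $-\Delta+V$. To a solution $u$ of \eqref{EL} we associate the operators
\[
L_-:=-\Delta+V-\mu-au^2,\qquad L_+:=-\Delta+V-\mu-3au^2,
\]
and the space $u^\perp:=\{\phi\in\h:\inte u\phi=0\}$. Our first result classifies all positive solutions, and not only the minimizers.

\begin{thm}\label{thmA}
Suppose $V$ is admissible. If $0<a<a^*$, then \eqref{EL} has exactly one solution $(u_a,\mu_a)$ with $\|u_a\|_2=1$, and $u_a$ is the unique ground state. If $a\ge a^*$, there is no such solution. The map $a\mapsto(u_a,\mu_a)$ is $C^1$, we have $d\mu_a/da<0$, and $\mu_a$ ranges over $(-\infty,\lam_1)$. Moreover, $\langle\phi,L_+\phi\rangle>0$ for all $0\ne\phi\in u_a^\perp$.
\end{thm}

We turn to stability. The frequencies $\omega$ of small oscillations about $u_a$ are determined by the Bogoliubov equation $L_-L_+\phi=\omega^2\phi$ with $\phi\in u_a^\perp$. For large deviations we use the Wasserstein distance between probability densities,
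\[
W_2(\rho,\sigma)^2:=\inf_\gamma\int|x-y|^2d\gamma(x,y),
\]
where $\gamma$ runs over the couplings of $\rho$ and $\sigma$.

\begin{thm}\label{thmB}
Suppose $V$ is admissible and $D^2V\ge mI$ for some $m>0$. Let $0<a<a^*$.
\begin{enumerate}
\item For every $\phi\in u_a^\perp$,
\begin{equation}\label{gap}
\langle\phi,L_+\phi\rangle\ge 2m\,\langle\phi,L_-^{-1}\phi\rangle .
\end{equation}
Hence all frequencies satisfy $\omega^2\ge2m$. If {\rm(A)} holds and $\phi$ is even in each variable, then $2m$ can be replaced by $8m$.
\item If $V$ is radial, then every complex-valued $u\in\h$ with $\|u\|_2=1$ satisfies
\begin{equation}\label{tal}
E_a(u)-e(a)\ge\frac m2\,W_2\big(u_a^2,|u|^2\big)^2 .
\end{equation}
\end{enumerate}
All three constants are optimal for every $a$.
\end{thm}So no mode softens at the collapse. In every harmonic trap, the lowest excitation is the center-of-mass (Kohn) mode for all $a<a^*$. In the isotropic one, the constant $8m$ is attained by the breathing mode of Pitaevskii and Rosch \cite{PR}. The estimate \eqref{tal} is an analogue of Talagrand's inequality \cite{T}. It bounds $W_2(u_a^2,|\Psi(t)|^2)$ for all times along any normalized solution $\Psi$ of the time-dependent GP equation that conserves energy, with no smallness assumption.

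Our last result concerns the homogeneous traps of \cite{GLW}, with no symmetry imposed on $h$.

\begin{thm}\label{thmC}
Let $h_0$ be admissible and homogeneous of degree $p\ge2$. There exists $\delta>0$ with the following property. If $V=h$ is continuous and homogeneous of degree $p$, and $|h-h_0|\le\delta$ on the unit circle, then the ground state is unique for every $0<a<a^*$.
\end{thm}

With $h_0=|x|^p$, this covers the non-symmetric potentials of \cite[Example 1.1]{GLW} for all $a<a^*$.

Our proofs rest on moving the density $\rho=u^2$ along a gradient field, as in displacement convexity \cite{Mc} and in the hydrodynamic description of excitations \cite{D}. The second variation of $E_a$ then has one term of unknown sign besides $D^2V$, and this term is linear in the quantum stress tensor $P$. The tensor $P$ need not have a sign. The main point is that it becomes non-positive after subtracting an Airy stress field, as in plane elasticity, whose potential $\chi$ satisfies $-\rho/2\le\chi\le0$. In this range the Airy part is absorbed by the third-order term of the second variation.

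We do not settle the case of an arbitrary convex trap. Our construction of $\chi$ uses the symmetries in Definition \ref{def}. Theorem \ref{thmC} is a perturbation result, uniform in $a$, and its constant $\delta$ is not explicit.

In Section 2 we prove the positivity of the second variation and deduce Theorem \ref{thmA}. Section 3 contains the proof of Theorem \ref{thmB}, and Section 4 that of Theorem \ref{thmC}. The computation behind Lemma \ref{lem:id} is given in Appendix A.

\section{Global Uniqueness of Positive Solutions}

In this section $V$ is admissible and $u$ is any solution of \eqref{EL}, with arbitrary $a>0$ and arbitrary mass. Elliptic regularity gives $u\in W^{4,q}_{loc}$ for all $q<\infty$. Since $V\to\infty$, comparison and interior estimates show that $u$ and its derivatives up to third order decay exponentially. The embedding of $\h$ into $L^q$ is compact for $2\le q<\infty$, so $L_\pm$ have discrete spectrum. As $L_-u=0$ and $u>0$, the operator $L_-$ is coercive on $u^\perp$.

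We set
\[
\rho:=u^2,\qquad \ell:=\log\rho,\qquad \A f:=\rho^{-1}\dv(\rho\nabla f)=-u^{-1}L_-(uf).
\]
In this section and in the appendix, the subscripts $1,2,i,j$ denote derivatives on scalar functions and entries on matrices. We write $A:B={\rm tr}(AB)$ for symmetric matrices. Equation \eqref{EL} reads $\Delta\ell+\frac12|\nabla\ell|^2=2(V-\mu-a\rho)$. Differentiating it once, we find that the stress tensor
\begin{equation}\label{P}
P:=\frac12\rho\,D^2\ell+\frac a2\rho^2I=uD^2u-\nabla u\otimes\nabla u+\frac a2u^4I
\end{equation}
satisfies
\begin{equation}\label{divP}
\dv P=\rho\nabla V .
\end{equation}
Differentiating it twice gives
\begin{equation}\label{ric}
\A(D^2\ell)+(D^2\ell)^2=2D^2V-2aD^2\rho .
\end{equation}

\begin{lem}\label{lem:sym}
The function $u$ is even in each variable, $u_i\le0$ for $x_i>0$, and $u$ is radial in case {\rm(B)}. The first Dirichlet eigenvalue of $L_+$ in each half-plane $\{x_i>0\}$ is positive.
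\end{lem}

\noindent\textbf{Proof.}
For $t>0$, let $z_t(x):=u(2t-x_1,x_2)-u(x)$ on $\{x_1>t\}$. There $V(2t-x_1,x_2)\le V(x)$, and the inequality is strict somewhere because $V$ is not periodic. Hence $z_t$ is a supersolution, and not a solution, of an equation $-\Delta z+c_t(x)z=0$ with $|c_t-V|\le C$. In particular $c_t>0$ outside a fixed ball. The moving plane method \cite{GNN} therefore starts at large $t$ and continues down to $t=0$. The same holds from the left and in the variable $x_2$, and in case (B) it holds in every direction. This proves the first assertion.

Let $\nu$ be the first eigenvalue in $\{x_i>0\}$, with eigenfunction $\varphi>0$. The function $-u_i\ge0$ vanishes on $\{x_i=0\}$ and satisfies $L_+(-u_i)=V_iu$. Thus $\nu\int\varphi(-u_i)=\int\varphi V_iu>0$, and $\nu>0$. \qed

\medskip
The next identity uses no symmetry or sign condition on $V$.

\begin{lem}\label{lem:id}
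Let $\psi\in C_c^\infty(\R^2)$ and $\phi=u\A\psi$. Put $S=D^2\psi$ and $S^\circ=S-\frac12(\Delta\psi)I$. Then
\begin{equation}\label{id}
\langle\phi,L_+\phi\rangle=\inte\Big[\rho|D^3\psi|^2-6P:S^2+2a\rho^2|S^\circ|^2+2\rho\,D^2V(\nabla\psi,\nabla\psi)\Big].
\end{equation}
\end{lem}

The proof is in Appendix A. To handle the term containing $P$, write
\[
\cof D^2\chi:=\begin{pmatrix}\chi_{22}&-\chi_{12}\\-\chi_{12}&\chi_{11}\end{pmatrix}.
\]

\begin{lem}\label{lem:airy}
There exist $\chi\in W^{2,1}_{loc}(\R^2)$ and a symmetric matrix field $N$ such that
\begin{equation}\label{airy}
P=\cof D^2\chi-N,\qquad N\ge0,\qquad -\frac\rho2\le\chi\le0 .
\end{equation}
Away from the origin, $N$ is continuous and has positive trace. In case {\rm(A)} we may take $N$ diagonal, with
\begin{equation}\label{N}
N_{11}(x)=\int_{x_1}^\infty(\rho V_1)(t,x_2)dt,\qquad N_{22}(x)=\int_{x_2}^\infty(\rho V_2)(x_1,t)dt .
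\end{equation}
\end{lem}

\noindent\textbf{Proof.}
{\em Case {\rm(A)}.} The function $\rho V_i$ is odd in $x_i$ and non-negative for $x_i>0$. Since $V\to\infty$, both functions in \eqref{N} are positive. Define
\[
\chi(x):=-\int_{x_1}^\infty\int_{x_2}^\infty P_{12}(y)\,dy_2dy_1 .
\]
Because $P_{12}$ is odd in each variable, $\chi$ is even in each variable. We have $\chi_{12}=-P_{12}$, and \eqref{divP} gives
\[
\chi_{22}=\int_{x_1}^\infty\partial_2P_{12}\,dy_1=\int_{x_1}^\infty\big(\rho V_1-\partial_1P_{11}\big)dy_1=N_{11}+P_{11}.
\]
Likewise $\chi_{11}=N_{22}+P_{22}$. This proves the decomposition, and it remains to bound $\chi$ in $Q$.

From $P_{12}=\frac12\rho_{12}-2u_1u_2$ and Lemma \ref{lem:sym} we get
\[
\chi(x)=-\frac{\rho(x)}2+2\int_{x_1}^\infty\int_{x_2}^\infty u_1u_2\ \ge\ -\frac{\rho(x)}2,\qquad x\in Q.
\]
For the upper bound we show that $P_{12}\ge0$ in $Q$. Differentiating \eqref{EL} gives
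\[
L_+u_{12}=6a\,uu_1u_2-V_{12}u-V_1u_2-V_2u_1\ge0\quad\text{in }Q,
\]
and $u_{12}=0$ on $\partial Q$. By Lemma \ref{lem:sym}, the form of $L_+$ is positive definite on functions supported in $\overline Q$. Testing with the negative part of $u_{12}$ shows that $u_{12}\ge0$ in $Q$. Hence $\rho_{12}=2uu_{12}+2u_1u_2\ge0$ in $Q$.

In two dimensions the off-diagonal entry of $(D^2\ell)^2$ equals $\ell_{12}\Delta\ell$. Therefore \eqref{ric} yields
\[
\dv\big(\rho^{-1}\nabla P_{12}\big)=\frac12\big(\A\ell_{12}+\ell_{12}\Delta\ell\big)=V_{12}-a\rho_{12}\le0\quad\text{in }Q .
\]
This operator has no zero-order term. Moreover $P_{12}$ vanishes on $\partial Q$ and tends to zero at infinity. The weak maximum principle in $Q\cap B_R$, with $R\to\infty$, gives $P_{12}\ge0$. Thus $\chi\le0$.

\smallskip
{\em Case {\rm(B)}.} Let $r=|x|$. The tensor $P$ is diagonal in the polar frame, with radial and angular entries
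\[
P_r=\frac12\rho\ell''+\frac a2\rho^2,\qquad P_\theta=\frac{\rho'}{2r}+\frac a2\rho^2 ,
\]
and \eqref{divP} becomes $(rP_r)'-P_\theta=r\rho V'$. Define
\[
\chi(r):=\int_r^\infty(s-r)P_\theta(s)ds,\qquad n(r):=\int_r^\infty s\rho V'ds>0 .
\]
Then $\chi''=P_\theta$ and $\chi'=rP_r+n$. The function $\chi$ is Lipschitz with $D^2\chi=O(1/r)$ at the origin, so $\chi\in W^{2,1}_{loc}$. The radial and angular entries of $\cof D^2\chi$ are $\chi'/r$ and $\chi''$. The decomposition therefore holds with $N=n(r)r^{-3}\,x\otimes x$.

Since $\rho'\le0$, we have
\[
\chi(r)\ge\frac12\int_r^\infty\Big(1-\frac rs\Big)\rho'(s)ds\ge-\frac{\rho(r)}2 .
\]
To prove $\chi\le0$, it suffices to show that $\chi'\ge0$. We have $\chi'(0+)=n(0)>0$ and $\chi'(\infty)=0$. Suppose $\chi'$ has a negative minimum. At that point $P_\theta=0$, $P_\theta'\ge0$ and $P_r=(\chi'-n)/r<0$. This contradicts the identity
\[
\Big(\frac{P_\theta}\rho\Big)'=\frac{P_r-P_\theta}{r\rho}+\frac a2\rho',
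\]
which follows directly from the formulas for $P_r$ and $P_\theta$. \qed

\begin{lem}\label{lem:dense}
The set $\{u\A\psi:\psi\in C_c^\infty(\R^2)\}$ is dense in $u^\perp$ for the norm of $\h$.
\end{lem}

\noindent\textbf{Proof.}
Write $\|\cdot\|$ for the norm of $L^2(\rho\,dx)$. The form $\langle ug,L_-(ug)\rangle=\|\nabla g\|^2$ defines an equivalent norm on $u^\perp$. Suppose that $ug\in u^\perp$ is orthogonal to the given set for this form. Then the distribution $L_-(ug)\in H^{-1}_{loc}$ is annihilated by $L_-$. By elliptic regularity, $f:=\A g$ is a $C^2$ solution of $\A f=0$.

Let $\eta$ be a cut-off function with $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$. Testing $\A f=0$ with $\eta^4f$ gives $\|\eta^2\nabla f\|\le4\|\eta f\nabla\eta\|$. Hence
\[
\|\eta f\|^2=-\inte\rho\,\nabla g\cdot\nabla(\eta^2f)\le\frac{12}R\|\nabla g\|\,\|\eta f\| .
\]
Letting $R\to\infty$ gives $f=0$. So $L_-(ug)=0$, and $g=0$. \qed

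\begin{prop}\label{prop}
We have $\langle\phi,L_+\phi\rangle>0$ for every $0\neq\phi\in u^\perp$.
\end{prop}

\noindent\textbf{Proof.}
{\em Step 1. The sum of squares.} Let $\psi$, $\phi$ and $S$ be as in Lemma \ref{lem:id}. For $g\in C_c^\infty$, two integrations by parts give
\[
\inte\cof D^2\chi(\nabla g,\nabla g)=-2\inte\chi\det D^2g=\inte\chi\big(|D^2g|^2-(\Delta g)^2\big).
\]
Summing over $g=\psi_1,\psi_2$, we obtain
\[
\inte\cof D^2\chi:S^2=\inte\chi\big(|D^3\psi|^2-|\nabla\Delta\psi|^2\big).
\]
We also have the algebraic identity
\[
4|D^3\psi|^2=3|\nabla\Delta\psi|^2+\Gamma,\qquad \Gamma:=(\psi_{111}-3\psi_{122})^2+(\psi_{222}-3\psi_{112})^2 .
\]
Inserting \eqref{airy} into \eqref{id} now gives
\begin{equation}\label{sos}
\begin{split}
\langle\phi,L_+\phi\rangle={}&\inte\Big[\frac14(\rho-6\chi)\,\Gamma+\frac34(\rho+2\chi)|\nabla\Delta\psi|^2\Big]\\
&+\inte\Big[2a\rho^2|S^\circ|^2+6N:S^2+2\rho\,D^2V(\nabla\psi,\nabla\psi)\Big].
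\end{split}
\end{equation}
The first integral is non-negative, by the bounds on $\chi$.

Suppose that (A) holds and $\psi$ is even in each variable. Then $\psi_1(0,x_2)=0$, so \eqref{N} and the Cauchy-Schwarz inequality give
\[
\int_0^\infty N_{11}\psi_{11}^2\,dx_1=\int_0^\infty\rho V_1\int_0^{x_1}\psi_{11}^2(t,x_2)dt\,dx_1\ge\int_0^\infty\rho\,\frac{V_1}{x_1}\psi_1^2\,dx_1 .
\]
The same holds in the other variable. Since $N:S^2\ge N_{11}\psi_{11}^2+N_{22}\psi_{22}^2$, for such $\psi$ we have
\begin{equation}\label{even}
\langle\phi,L_+\phi\rangle\ge\inte\Big[2a\rho^2|S^\circ|^2+2\rho\,\M_V(\nabla\psi,\nabla\psi)\Big].
\end{equation}
By reflection, $\M_V\ge0$ almost everywhere in $\R^2$.

\smallskip
{\em Step 2. Approximation.} For a general $\phi\in u^\perp$, define $\psi:=-u^{-1}L_-^{-1}\phi$. Then $\phi=u\A\psi$ and
\begin{equation}\label{dual}
\inte\rho|\nabla\psi|^2=\langle\phi,L_-^{-1}\phi\rangle .
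\end{equation}
By Lemma \ref{lem:dense}, there are $\psi^n\in C_c^\infty$ with $u\A\psi^n\to\phi$ in $\h$. By \eqref{dual}, $\nabla\psi^n\to\nabla\psi$ in $L^2(\rho\,dx)$. If $\phi$ is even in each variable, we symmetrize $\psi^n$ so that it is too.

\smallskip
{\em Step 3. Case {\rm(B)}.} Every term in \eqref{sos} is non-negative, so $\langle\phi,L_+\phi\rangle\ge0$. Suppose that equality holds. The form $S\mapsto2a\rho^2|S^\circ|^2+6N:S^2$ is positive definite, locally uniformly away from the origin. Hence $D^2\psi^n\to0$ in $L^2_{loc}(\R^2\setminus\{0\})$, and $\nabla\psi$ is a constant vector $\xi$. Fatou's lemma gives $D^2V(\xi,\xi)=0$ almost everywhere. Since $V\to\infty$, this forces $\xi=0$, and so $\phi=0$.

\smallskip
{\em Step 4. Case {\rm(A)}.} The operator $L_+$ preserves the four parity classes. On the three classes that are odd in some variable, it is positive definite by Lemma \ref{lem:sym}. We may thus assume that $\phi$ is even in each variable, and then \eqref{even} gives $\langle\phi,L_+\phi\rangle\ge0$.

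If equality holds, then $D^2\psi$ is a multiple of $I$ at each point. The symmetry of third derivatives makes this multiple constant, and parity gives $\nabla\psi=cx$. Fatou's lemma gives $c^2\M_V(x,x)=0$ almost everywhere. If $c\ne0$, then by \eqref{Mx} the function $2V+x\cdot\nabla V$ is constant along rays. This is impossible, because it is at least $2V$. Thus $\phi=0$. \qed

\subsection{Proof of global uniqueness}

We pass from non-degeneracy to uniqueness by continuation, a scheme used for instance by Lin \cite{Lin}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thmA}.}
With $v=\sqrt a\,u$, normalized solutions of \eqref{EL} correspond to the solutions of
\begin{equation}\label{v}
-\Delta v+Vv=\mu v+v^3,\qquad 0<v\in\h,
\end{equation}
with $\|v\|_2^2=a$. Let $\varphi>0$ be the normalized first eigenfunction of $-\Delta+V$. Testing with $\varphi$ shows that \eqref{v} requires $\mu<\lam_1$. For each such $\mu$, a solution is obtained from a minimizer of
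\begin{equation}\label{quot}
J(\mu):=\inf_{0\ne v\in\h}\ \|v\|_4^{-2}\inte\big(|\nabla v|^2+(V-\mu)v^2\big).
\end{equation}

\smallskip
\noindent{\em Step 1. Every solution of \eqref{v} lies on a $C^1$ branch along which the mass decreases.}

We have $L_+v=-2v^3$. If $L_+\zeta=0$ with $\zeta\neq0$, the form of $L_+$ is non-positive on the plane spanned by $v$ and $\zeta$. This plane meets $v^\perp$ non-trivially, contrary to Proposition \ref{prop}. So $L_+$ is invertible.

The implicit function theorem, applied with $v_+^3$ in place of $v^3$, gives a locally unique $C^1$ branch $v_\mu$. Its elements are positive because $\mu<\lam_1$. The derivative $\dot v$ satisfies $L_+\dot v=v$. Let $M(\mu):=\|v_\mu\|_2^2$ and $t:=M^{-1}\inte v\dot v$. Then $\phi:=\dot v-tv$ belongs to $v^\perp$, and it is non-zero because $v^3$ is not a multiple of $v$. Hence
\[
0<\langle\phi,L_+\phi\rangle=-tM-2t^2\inte v^4 .
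\]
This gives $M'(\mu)=2tM<0$.

\smallskip
\noindent{\em Step 2. For each $\mu<\lam_1$, the solution of \eqref{v} is unique.}

Along a branch, consider the action
\[
d(\mu):=\inte\Big(|\nabla v_\mu|^2+(V-\mu)v_\mu^2-\frac12v_\mu^4\Big)=\frac12\inte\big(|\nabla v_\mu|^2+(V-\mu)v_\mu^2\big).
\]
It satisfies $d'=-M$. As $\mu$ increases, both $d$ and $M$ decrease, so $v_\mu$ stays bounded in $\h$. By \eqref{v} and the compact embedding, it stays in a compact subset of $\h$. As long as $\mu$ stays away from $\lam_1$, it also stays away from zero, since $\|v_\mu\|_4^2\ge J(\mu)$. Every branch therefore continues up to $\lam_1$. There it tends to zero, because \eqref{v} has no solution with $\mu=\lam_1$.

By bifurcation from a simple eigenvalue \cite{CR}, the non-zero solutions near $(\lam_1,0)$ form one smooth curve
\[
v=s\varphi+O(s^2),\qquad \mu=\lam_1-s^2\inte\varphi^4+O(s^3).
\]
Positive solutions have $s>0$, and $\mu$ is strictly monotone for small $s>0$. Any two branches thus coincide near $\lam_1$. By local uniqueness, they coincide wherever both are defined.

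\smallskip
\noindent{\em Step 3. The range of $M$ is $(0,a^*)$.}

By Steps 1 and 2, $M$ is a $C^1$ diffeomorphism from $(-\infty,\lam_1)$ onto an interval $(0,\bar a)$. Ground states exist for all $a<a^*$, so $\bar a\ge a^*$. By uniqueness, $v_\mu$ minimizes \eqref{quot}, and so $d=\frac12J^2$. The test function $w(\sqrt{|\mu|}\,x)$ gives $d(\mu)\le(a^*+o(1))|\mu|$ as $\mu\to-\infty$. Since $-d'=M\to\bar a$, we conclude that $\bar a\le a^*$.

The last assertion of the theorem is Proposition \ref{prop}. \qed

\section{Sharp Stability}

This section proves Theorem \ref{thmB}. The bound on the frequencies will follow from \eqref{sos}. The global estimate \eqref{tal} needs two lemmas, in which $V=V(r)$ is radial, $D^2V\ge mI$, and $u\in\h$ satisfies $\|u\|_2=1$. Put
\[
F(v):=\inte|\nabla v|^2-\frac a2\inte|v|^4 .
\]

We describe a radial non-increasing function $0\le v\in H^1(\R^2)$ of unit mass in the mass coordinate $t\in(0,1)$. Let $r(t)$ be the radius of the centered disk on which $v^2$ has mass $t$, and let $\varrho(t):=v^2(r(t))$. Then $\varrho$ is positive, non-increasing and locally absolutely continuous, and $\varrho(1-)=0$. A change of variables gives
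\begin{equation}\label{mass}
\pi r(t)^2=\int_0^t\frac{ds}{\varrho(s)},\qquad
F(v)=\pi\int_0^1\int_0^t\frac{\varrho'(t)^2}{\varrho(s)}\,ds\,dt-\frac a2\int_0^1\varrho(t)dt .
\end{equation}
Conversely, any such $\varrho$ for which the double integral is finite defines such a function $v$.

Let $(r_0,\varrho_0)$ correspond to $u_a$, and let $(r_1,\varrho_1)$ correspond to the symmetric decreasing rearrangement $u^*$ of $|u|$. The rearrangement inequalities give $u^*\in\h$ and $F(u)\ge F(u^*)$.

\begin{lem}\label{lem:conv}
We have $\displaystyle F(u^*)-F(u_a)\ge-\int_0^1V'(r_0)(r_1-r_0)\,dt$.
\end{lem}

\noindent\textbf{Proof.}
For $0<\eps<1$, let $v_\eps$ and $r_\eps$ correspond to $(1-\eps)\varrho_0+\eps\varrho_1$. The function $(\alpha,\beta)\mapsto\alpha^2/\beta$ is convex for $\beta>0$, and the interaction term in \eqref{mass} is linear. So $F$ is convex in $\varrho$. The radius $r(t)=\pi^{-1/2}\|\varrho^{-1/2}\|_{L^2(0,t)}$ is also convex in $\varrho$, and hence $r_\eps\le r_0+\eps(r_1-r_0)$. As $V$ is non-decreasing and $u_a$ is a minimizer,
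\[
0\le E_a(v_\eps)-E_a(u_a)\le\eps\big[F(u^*)-F(u_a)\big]+\int_0^1\big[V(r_0+\eps(r_1-r_0))-V(r_0)\big]dt .
\]
Divide by $\eps$ and let $\eps\searrow0$. The difference quotients of the convex function $V$ converge monotonically, and the claim follows. \qed

\medskip
The second lemma is a functional form of Urysohn's inequality, in the spirit of \cite{MR}.

\begin{lem}\label{lem:ury}
With the supremum taken over all couplings $\gamma$ of $u_a^2(x)dx$ and $|u(y)|^2dy$,
\[
\sup_\gamma\int\nabla V(x)\cdot y\,d\gamma\ \ge\ \int_0^1V'(r_0)\,r_1\,dt .
\]
\end{lem}

\noindent\textbf{Proof.}
Let $\nu$ be the image of $u_a^2dx$ under the injective map $\nabla V$. Both $\nu$ and $|u|^2dy$ have finite second moments. By Kantorovich duality \cite[Chapter 2]{V}, the supremum equals $\inte\Phi|u|^2+\int\Phi^*d\nu$ for some convex function $\Phi$ with Legendre transform $\Phi^*$, and both integrals are finite.

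Let $\tau(t)$ be the $t$-quantile of $\Phi$ under $|u|^2dy$, so that $\inte\Phi|u|^2=\int_0^1\tau\,dt$. The convex set $K_t:=\{\Phi\le\tau(t)\}$ carries mass at least $t$. By the definition of $u^*$, its area is at least $\pi r_1(t)^2$. Moreover,
\[
\Phi^*(z)\ge\sup_{y\in K_t}z\cdot y-\tau(t).
\]
Urysohn's inequality states that the support function of a convex set of area at least $\pi r^2$ has mean at least $r$ on the unit circle. Hence the mean of $\Phi^*$ on the circle $|z|=V'(r_0(t))$ is at least $V'(r_0(t))r_1(t)-\tau(t)$. The measure $\nu$ is the average over $t\in(0,1)$ of the uniform probability measures on these circles. Integration in $t$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thmB}}

(1) For $\psi\in C_c^\infty$ and $\phi=u_a\A\psi$, identity \eqref{sos} gives
\[
\langle\phi,L_+\phi\rangle\ge2m\inte\rho|\nabla\psi|^2 .
\]
The approximation in Step 2 of the proof of Proposition \ref{prop}, together with \eqref{dual}, yields \eqref{gap}. In case (A) we have $V_i/x_i\ge m$, so $\M_V\ge4mI$. Using \eqref{even} in place of \eqref{sos} gives the constant $8m$.

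(2) By Lemmas \ref{lem:conv} and \ref{lem:ury},
\begin{align*}
E_a(u)-e(a)&\ge\inte V\big(|u|^2-u_a^2\big)+\inte(x\cdot\nabla V)u_a^2-\sup_\gamma\int\nabla V(x)\cdot y\,d\gamma\\
&=\inf_\gamma\int\big[V(y)-V(x)-\nabla V(x)\cdot(y-x)\big]d\gamma .
\end{align*}
The last integrand is at least $\frac m2|x-y|^2$, which proves \eqref{tal}.

For optimality take $V=x_1^2+\Lambda x_2^2$ with $\Lambda\ge1$, so that $m=2$. Then
\[
L_+\partial_1u_a=-2x_1u_a,\qquad L_-(x_1u_a)=-2\partial_1u_a ,
\]
so $\phi=\partial_1u_a$ gives equality in \eqref{gap}. Now let $\Lambda=1$. The function $\phi=u_a+x\cdot\nabla u_a\in u_a^\perp$ satisfies
\[
L_+\phi=2\mu_au_a-4|x|^2u_a,\qquad L_-(|x|^2u_a)=-4\phi .
\]
Hence $L_-L_+\phi=16\phi=8m\phi$. Finally, for $u=u_a(\cdot-z)$ both sides of \eqref{tal} equal $|z|^2$. Other values of $m$ follow by scaling. \qed

\section{Global Uniqueness: Non-symmetric Potentials}

In this section we prove Theorem \ref{thmC}. Away from $a^*$ we use Theorem \ref{thmA}. Near $a^*$ we follow the blow-up argument of \cite{GLW}, now allowing the potential to vary. We need the fact \cite{K,NT} that the kernel of $\mathcal L:=-\Delta+1-3w^2$ in $H^1(\R^2)$ is spanned by $\partial_1w$ and $\partial_2w$.

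Let $H_0$ be the function \eqref{H} for $h_0$. It is even in each variable. Since $w$ is strictly decreasing, for $y_1>0$ we have
\[
\partial_1H_0(y)=\int_{\{x_1>0\}}\partial_1h_0(x)\big[w^2(x_1-y_1,x_2-y_2)-w^2(x_1+y_1,x_2-y_2)\big]dx>0,
\]
and similarly in $y_2$. So $0$ is the only minimum point of $H_0$. The matrix $D^2H_0(0)$ is diagonal, with entries $-\inte\partial_ih_0\,\partial_i(w^2)>0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thmC}.}
Suppose the theorem is false. Then there are $h_k\to h_0$, uniformly on the unit circle, and $a_k\to\bar a\in[0,a^*]$ with $0<a_k<a^*$, for which the minimum $e_k$ is attained by two distinct ground states $u_{1,k}$ and $u_{2,k}$. For large $k$ the potentials $h_k$ are uniformly comparable to $|x|^p$, so they define the same space $\h$. The multipliers are
\begin{equation}\label{mu}
\mu_{i,k}=e_k-\frac{a_k}2\inte u_{i,k}^4,\qquad i=1,2 .
\end{equation}
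We pass to subsequences without comment.

\smallskip
\noindent{\em Case 1. $\bar a<a^*$.} By \eqref{GN}, both sequences are bounded in $\h$. By compactness and Theorem \ref{thmA}, both converge in $L^2\cap L^4$ to the unique ground state $u$ for $(h_0,\bar a)$. If $\bar a=0$, this is the first eigenfunction.

Let $\zeta_k:=(u_{1,k}-u_{2,k})/\|u_{1,k}-u_{2,k}\|_\h$. Then $\inte\zeta_k(u_{1,k}+u_{2,k})=0$ and
\[
\big[-\Delta+h_k-\mu_{1,k}-a_k(u_{1,k}^2+u_{1,k}u_{2,k}+u_{2,k}^2)\big]\zeta_k=c_ku_{2,k},
\]
where $c_k$ is bounded by \eqref{mu}. Testing with $\zeta_k$ shows that its weak limit $\zeta$ is non-zero. In the limit, $\zeta\in u^\perp$ and $L_+\zeta$ is a multiple of $u$, so $\langle\zeta,L_+\zeta\rangle=0$. This contradicts Theorem \ref{thmA} if $\bar a>0$, and the simplicity of $\lam_1$ if $\bar a=0$.

\smallskip
\noindent{\em Case 2. $\bar a=a^*$.} Put $\eps_k:=(a^*-a_k)^{1/(p+2)}$. For $u=\eps_k^{-1}v(\cdot/\eps_k)$ of unit mass,
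\[
\eps_k^{-p}E_{a_k}(u)=\eps_k^{-p-2}\inte\Big(|\nabla v|^2-\frac{a^*}2v^4\Big)+\frac12\inte v^4+\inte h_kv^2 .
\]
All three terms are non-negative. For $v=\lam w(\lam x-y)/\sqrt{a^*}$, their sum tends to $[\lam^2+\lam^{-p}H_0(y)]/a^*$. The rescaled ground states are therefore bounded in $\h$, and their deficit in \eqref{GN} tends to zero. So they converge in $H^1$ to functions of this form. By Fatou's lemma, the limiting parameters minimize $\lam^2+\lam^{-p}H_0(y)$. That is, $y=0$ and $\lam^{p+2}=\frac p2H_0(0)$. With this $\lam$,
\[
\bar u_{i,k}(x):=\frac{\sqrt{a^*}\,\eps_k}\lam\,u_{i,k}\Big(\frac{\eps_k}\lam x\Big)\to w\quad\text{in }H^1(\R^2).
\]
These functions solve
\[
-\Delta\bar u_{i,k}+\Big(\frac{\eps_k}\lam\Big)^{p+2}h_k\bar u_{i,k}+\beta_{i,k}\bar u_{i,k}=\frac{a_k}{a^*}\bar u_{i,k}^3 .
\]
By \eqref{mu}, we have $\beta_{i,k}\to1$ and $\beta_{1,k}-\beta_{2,k}=\frac{a_k}{2(a^*)^2}\inte(\bar u_{1,k}^4-\bar u_{2,k}^4)$. Local bounds for subsolutions, comparison and interior estimates give $\bar u_{i,k}+|\nabla\bar u_{i,k}|\le Ce^{-|x|/4}$, uniformly in $k$.

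Let $\zeta_k:=(\bar u_{1,k}-\bar u_{2,k})/\|\bar u_{1,k}-\bar u_{2,k}\|_{H^1}$. It satisfies
\[
\Big[-\Delta+\Big(\frac{\eps_k}\lam\Big)^{p+2}h_k+\beta_{1,k}\Big]\zeta_k=\frac{a_k}{a^*}\big(\bar u_{1,k}^2+\bar u_{1,k}\bar u_{2,k}+\bar u_{2,k}^2\big)\zeta_k+c_k\bar u_{2,k},
\]
with $c_k$ bounded. Testing with $\zeta_k$ and using the decay, we see that its weak limit $\zeta$ in $H^1$ is non-zero. In the limit $\mathcal L\zeta$ is a multiple of $w$. Since $\mathcal L(w+x\cdot\nabla w)=-2w$, it follows that
\[
\zeta=b_0(w+x\cdot\nabla w)+b\cdot\nabla w,\qquad b_0\in\R,\ b\in\R^2 .
\]

The energy of a ground state is stationary under mass-preserving dilations and under translations. This gives
\[
\inte h_ku_{i,k}^2=\frac{2e_k}{p+2},\qquad \inte h_k\nabla(u_{i,k}^2)=0 .
\]
We subtract these identities for $i=1,2$, rescale and let $k\to\infty$. The result is
\[
\inte h_0w\zeta=0,\qquad \inte h_0\nabla(w\zeta)=0 .
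\]
The first integral equals $-\frac p2H_0(0)b_0$, so $b_0=0$. The second then equals $\frac12D^2H_0(0)b$, so $b=0$. This contradicts $\zeta\ne0$. \qed

\appendix
\section{Appendix: The Proof of Lemma \ref{lem:id}}

Put $f:=\A\psi$, $\xi:=\nabla\psi$ and $B:=D^2\ell$. The operator $\A$ is symmetric in $L^2(\rho\,dx)$, and we let it act on vectors and matrices entry by entry. Since $L_-u=0$,
\begin{equation}\label{A1}
\langle\phi,L_+\phi\rangle=\inte\rho|\nabla f|^2-2a\inte\rho^2f^2 .
\end{equation}

\noindent{\em The kinetic term.} We have $\nabla f=\A\xi+B\xi$. The same commutation rule gives, for $g\in C_c^\infty$,
\[
\inte\rho(\A g)^2=\inte\rho\big[|D^2g|^2-B(\nabla g,\nabla g)\big].
\]
Summing over $g=\psi_1,\psi_2$, we obtain
\[
\inte\rho|\A\xi|^2=\inte\rho\big[|D^3\psi|^2-B:S^2\big].
\]
The product rule gives $2B\xi\cdot\A\xi=B:\A(\xi\otimes\xi)-2B:S^2$. We move $\A$ onto $B$ and use \eqref{ric}, which yields
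\begin{equation}\label{A2}
\begin{split}
\inte\rho|\nabla f|^2&=\inte\rho\big[|D^3\psi|^2-3B:S^2+(\A B+B^2)(\xi,\xi)\big]\\
&=\inte\rho\big[|D^3\psi|^2-3B:S^2+2D^2V(\xi,\xi)-2aD^2\rho(\xi,\xi)\big].
\end{split}
\end{equation}

\noindent{\em The interaction term.} Write $\theta:=\Delta\psi$, so that $\rho f=\rho\theta+\xi\cdot\nabla\rho$. Then
\[
\rho^2f^2+\rho\,D^2\rho(\xi,\xi)=\rho^2\theta^2+\theta\,\xi\cdot\nabla(\rho^2)+\frac12D^2(\rho^2)(\xi,\xi).
\]
We have $\dv(\theta\xi)=\theta^2+\xi\cdot\nabla\theta$ and $\dv\dv(\xi\otimes\xi)=\theta^2+|S|^2+2\xi\cdot\nabla\theta$. Integration by parts therefore gives
\begin{equation}\label{A3}
\inte\big[\rho^2f^2+\rho\,D^2\rho(\xi,\xi)\big]=\frac12\inte\rho^2\big(\theta^2+|S|^2\big).
\end{equation}

Combining \eqref{A1}--\eqref{A3}, we find
\[
\langle\phi,L_+\phi\rangle=\inte\Big[\rho|D^3\psi|^2-3\rho B:S^2-a\rho^2\big(\theta^2+|S|^2\big)+2\rho\,D^2V(\xi,\xi)\Big].
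\]
By \eqref{P}, we have $-3\rho B:S^2=-6P:S^2+3a\rho^2|S|^2$. Since $2|S|^2-\theta^2=2|S^\circ|^2$, this is \eqref{id}. \qed

\begin{thebibliography}{99}

\bibitem{BO} J. Byeon and Y. Oshita, Uniqueness of standing waves for nonlinear Schr\"odinger equations, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 975--987.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{D} F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Theory of Bose-Einstein condensation in trapped gases, Rev. Mod. Phys. 71 (1999), 463--512.

\bibitem{GNN} B. Gidas, W. M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{GLW} Y. J. Guo, C. S. Lin and J. C. Wei, Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates, SIAM J. Math. Anal. 49 (2017), 3671--3715.

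\bibitem{GS} Y. J. Guo and R. Seiringer, On the mass concentration for Bose-Einstein condensates with attractive interactions, Lett. Math. Phys. 104 (2014), 141--156.

\bibitem{GWZZ} Y. J. Guo, Z. Q. Wang, X. Y. Zeng and H. S. Zhou, Properties of ground states of attractive Gross-Pitaevskii equations with multi-well potentials, Nonlinearity 31 (2018), 957--979.

\bibitem{HS} H. Hajaiej and L. Song, Uniqueness of normalized ground states for NLS models, arXiv:2302.09681.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Lin} C. S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, Manuscripta Math. 84 (1994), 13--19.

\bibitem{LPWY} P. Luo, S. J. Peng, J. C. Wei and S. S. Yan, Excited states of Bose-Einstein condensates with degenerate attractive interactions, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 155.

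\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997), 153--179.

\bibitem{MR} V. Milman and L. Rotem, Mixed integrals and related inequalities, J. Funct. Anal. 264 (2013), 570--604.

\bibitem{NT} W. M. Ni and I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, Duke Math. J. 70 (1993), 247--281.

\bibitem{NTV} B. Noris, H. Tavares and G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, Anal. PDE 7 (2014), 1807--1838.

\bibitem{PR} L. P. Pitaevskii and A. Rosch, Breathing modes and hidden symmetry of trapped atoms in two dimensions, Phys. Rev. A 55 (1997), R853--R856.

\bibitem{SW} N. Shioji and K. Watanabe, A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, J. Differential Equations 255 (2013), 4448--4475.

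\bibitem{T} M. Talagrand, Transportation cost for Gaussian and other product measures, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{V} C. Villani, Topics in Optimal Transportation, Graduate Studies in Mathematics 58, AMS, Providence, 2003.

\bibitem{W} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
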